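# Ascending chains of ideals in affine vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ideals of the universal affine vertex algebra $V^k(\mathfrak g)$ of a simple Lie algebra $\mathfrak g$ at an admissible level $k$, for instance $k=0,1,2,\dots$

We show that $V^k(\mathfrak g)$ is Noetherian if and only if it has finite length, and that this happens exactly in types $A_1$, $A_2$ and $G_2$. In particular, in every type of rank at least three, it has an ideal which is not finitely generated.

The proof combines a structure theorem for the Jantzen filtration with a local cohomology computation on nilpotent orbit closures. We also compute some examples in small rank.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra, with affinization $\hat{\mathfrak g}$ and dual Coxeter number $h^\vee$. For $k\ne-h^\vee$, consider the *universal affine vertex algebra*
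$$V^k(\mathfrak g)=\operatorname{Ind}_{\mathfrak g[t]\oplus\mathbb CK}^{\hat{\mathfrak g}}\mathbb C_k .$$
Its ideals are its $\hat{\mathfrak g}$-submodules. It is the vertex analogue of the Noetherian algebra $U(\mathfrak g)$. Is every ideal of $V^k(\mathfrak g)$ finitely generated? Does $V^k(\mathfrak g)$ have finite length?

The usual filtration argument gives no answer. The associated graded algebra is a ring of differential polynomials. In such a ring the Ritt–Raudenbush theorem gives the ascending chain condition for *radical* differential ideals, but the condition fails for general differential ideals [R].

Gorelik and Kac [GK] determined when $V^k(\mathfrak g)$ is simple. By their result, both questions concern only levels with $k+h^\vee\in\mathbb Q_{>0}$. The main such levels are the *admissible* ones, where the maximal ideal is generated by one singular vector [KW1]. At these levels the composition multiplicities are alternating sums of values of Kazhdan–Lusztig polynomials [KT1]. That formula does not show whether finitely many of them are nonzero.

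In rank two these polynomials can be computed, and Lusztig [L2] found that the $W$-graph of type $\tilde B_2$ is not locally finite. The closely related lattice of tensor ideals of quantum tilting modules is studied in [C, CEO]. We therefore claim no novelty in rank at most two. We know of no earlier answer in higher rank.

Here we answer both questions for every $\mathfrak g$ and every admissible level. Non-admissible levels are not treated.

## 2. Main results

Let $h$ be the Coxeter number of $\mathfrak g$ and $r^\vee$ its lacing number. The level $k$ is *admissible* if $k+h^\vee=p/q$ with $p,q$ coprime positive integers, where $p\ge h^\vee$ if $(q,r^\vee)=1$, and $p\ge h$ otherwise.

**Theorem A.** *Let $k$ be admissible. The following are equivalent.*

1. *$V^k(\mathfrak g)$ satisfies the ascending chain condition on ideals.*
2. *$V^k(\mathfrak g)$ has finite length as a $\hat{\mathfrak g}$-module.*
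3. *$\mathfrak g$ is of type $A_1$, $A_2$ or $G_2$.*

Since $V^k(\mathfrak g)$ is a quotient of the Verma module $M(k\Lambda_0)$, we obtain:

**Corollary 2.1.** *In all other types, and at every admissible level, both $V^k(\mathfrak g)$ and $M(k\Lambda_0)$ have submodules which are not finitely generated.*

**Remark 2.2.** The theorem applies, for example, to $\mathfrak{sl}_n$ with $n\ge4$ and to $E_8$, at level $0$ or $1$. By the Ritt–Raudenbush theorem, the radicals of the associated graded ideals stabilize along every ascending chain. Thus the infinite chains are not detected by reduced singular supports.

The equivalence of (1) and (2) comes from a structure theorem. Write $V=V^k(\mathfrak g)$, and let $V=V_0\supset V_1\supset\cdots$ be the Jantzen filtration obtained by deforming the level.

**Theorem B.** *Let $k$ be admissible. There is an integer $d$ such that every simple subquotient of $V$ occurs in one of the layers $V_i/V_{i+1}$ with $i\le d$. Consequently, $V$ is Noetherian if and only if it has finite length.*

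The equivalence of (2) and (3) has a geometric counterpart in which the level does not appear. This is Theorem A′ in Section 5.

## 3. Idea of the proof of Theorem A

Each Jantzen layer is self-dual, so it has finite length as soon as it is Noetherian. Theorem B says that finitely many layers already contain all the simple subquotients, up to isomorphism. It remains to decide whether there are infinitely many of these.

By a theorem of Bezrukavnikov, their multiplicities count invariants in the cohomology of certain complexes $I(O,E)$. Here $O$ is a nilpotent orbit and $E$ is an irreducible representation of its reductive centralizer $R$. The orbit itself carries invariant cohomology for only finitely many $E$. An infinite family must therefore come from the boundary.

We take the orbit of $e'+e''$, where $e'$ and $e''$ belong to two commuting copies of $\mathfrak{sl}_2$ and the orbit of $e'$ has codimension two. Let $H\subset R$ be the centralizer of both copies. An $H$-fixed vector in $E$ produces an invariant local cohomology class along the smaller orbit. If there is no orbit of codimension four, this class survives for almost all $E$. If $\dim H<\dim R$, infinitely many $E$ have such a vector.

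### 3.1. Structure of the article

Section 4 proves Theorem B. Section 5 proves Theorem A′ and deduces Theorem A. Section 6 contains examples, and Section 7 lists open problems.

## 4. Jantzen layers of the vacuum module

### 4.1. Multiplicities

Put $\lambda=k\Lambda_0$. By admissibility, $\lambda+\hat\rho$ is regular and dominant. Its integral Weyl group $W$ is an irreducible affine Weyl group, in which the Weyl group $W_f$ of $\mathfrak g$ is a special maximal parabolic subgroup [KW2]. Denote by $w_0$ the longest element of $W_f$ and by $T$ the set of reflections of $W$. Let ${}^fW$ be the set of shortest representatives of the cosets $W_fw$.

We use the conventions of [S1] for the Hecke algebra. The standard basis $H_x$ satisfies $(H_s+v)(H_s-v^{-1})=0$. The Kazhdan–Lusztig basis is $\underline H_w=\sum_yh_{y,w}H_y$, and $C_s=\underline H_s=H_s+v$.

Put $L_w=L(w\cdot\lambda)$. The theorem of Kashiwara and Tanisaki [KT1] states that
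$$\operatorname{ch}M(y\cdot\lambda)=\sum_{w\in W}h_{y,w}(1)\operatorname{ch}L_w. \tag{4.1}$$
Define
$$\chi(\mu)=\sum_{z\in W_f}(-1)^{\ell(z)}\operatorname{ch}M(z\cdot\mu),\qquad n_w(v)=\sum_{z\in W_f}(-v)^{\ell(z)}h_{z,w}.$$
The Weyl denominator formula gives $\operatorname{ch}V=\chi(\lambda)$. Hence
$$[V:L_w]=n_w(1). \tag{4.2}$$

### 4.2. The sum formula

We use the determinant formula for the vacuum module [GK, §2], which extends that of Jantzen [J]. Up to a nonzero constant, the determinant of the contravariant form in weight $\lambda-\nu$ is
$$\prod_{\beta}\prod_{r\ge1}\bigl(2(\lambda+\hat\rho\,|\,\beta)-r(\beta|\beta)\bigr)^{\operatorname{mult}(\beta)\,\chi(\lambda-r\beta)_{\lambda-\nu}} .$$
Here $\beta$ runs over the positive roots of $\hat{\mathfrak g}$ which are not roots of $\mathfrak g$. The subscript denotes the coefficient of $e^{\lambda-\nu}$.

At our level, a factor vanishes exactly when $\beta$ is an integral real root and $\lambda-r\beta=s_\beta\cdot\lambda$. It then has a simple zero in $k$. Jantzen's construction gives a filtration by submodules with $\bigcap V_i=0$, whose layers carry nondegenerate contravariant forms, and
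$$\sum_{i>0}\operatorname{ch}V_i=\sum_{t\in T\setminus W_f}\chi(t\cdot\lambda). \tag{4.3}$$

The next lemma is the parabolic form of an identity of Gabber and Joseph [GJ].

**Lemma 4.1.** *For every $w\in W$, we have $\sum_{i\ge0}i\,[V_i/V_{i+1}:L_w]=n_w'(1)$.*

*Proof.* For a reduced word $x=s_1\cdots s_r$, we have $\overline{H_x}=\prod_i(H_{s_i}+v-v^{-1})$. Therefore
$$\overline{H_x}\equiv H_x+2(v-1)\sum_{t\in T,\ xt<x}H_{xt}\pmod{(v-1)^2}.$$
Comparing coefficients of $H_y$ in the self-duality equation of $\underline H_w$ gives
$$h'_{y,w}(1)=\sum_{t\in T,\ yt>y}h_{yt,w}(1).$$
It follows that
$$n_w'(1)=\sum_{z\in W_f}(-1)^{\ell(z)}\Bigl(\ell(z)h_{z,w}(1)+\sum_{t\in T,\ zt>z}h_{zt,w}(1)\Bigr).$$
An element $z'\in W_f$ can be written as $zt>z$, with $t\in T\cap W_f$, in exactly $\ell(z')$ ways. In each of them $z$ and $z'$ have opposite signs. So the terms with $t\in W_f$ cancel the terms $\ell(z)h_{z,w}(1)$.

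For $t\notin W_f$ we always have $zt>z$. By (4.1) and (4.3), the remaining sum is $\sum_{i>0}[V_i:L_w]$, which is the left side of the claim. ∎

### 4.3. A uniform degree bound

Let $\mathcal M$ be the antispherical module, induced from the character $H_s\mapsto-v$ of the Hecke algebra of $W_f$. It has bases $N_y=1\otimes H_y$ and $\underline N_y=1\otimes\underline H_y$, indexed by $y\in{}^fW$. For $w\in{}^fW$, the polynomial $n_w$ is the coefficient of $N_e$ in $\underline N_w$. For other $w$ it is zero [S1, §3].

Put $\mathcal M^+=\sum_y\mathbb N[v^{\pm1}]N_y$ and
$$C_f=\underline H_{w_0}=\sum_{z\in W_f}v^{\ell(w_0)-\ell(z)}H_z.$$
Call $y$ *regular* if it is the shortest element of $W_fyW_f$ and this double coset has $|W_f|^2$ elements. The double coset of a regular translation provides such an element. We use three known facts.

* **(a)** $\underline N_w\in\mathcal M^+$ for all $w\in{}^fW$ [KT2].
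* **(b)** $N_yC_s$ equals $N_{ys}+v^{\pm1}N_y$ if $ys\in{}^fW$, and is zero otherwise [S1, §3].
* **(c)** If $y$ is regular, then $\underline N_{yw_0}=N_yC_f=\sum_{z\in W_f}v^{\ell(w_0)-\ell(z)}N_{yz}$ ([L1], [S1, §5]).

**Lemma 4.2.** *The degrees of the polynomials $n_w$ are bounded.*

*Proof.* We first describe multiplication by $C_f$. Write $u\in{}^fW$ as $u_0z$, with $z\in W_f$ and $u_0$ shortest in $W_fuW_f$. Then $N_uC_f=v^{-\ell(z)}N_{u_0}C_f$.

If $u_0$ is not regular, there are simple reflections $s,s'\in W_f$ with $u_0s=s'u_0$. In that case $N_{u_0}H_s=-vN_{u_0}$, while $H_sC_f=v^{-1}C_f$, so $N_{u_0}C_f=0$. By (c), it follows that $C_f$ preserves $\mathcal M^+$. Moreover, $\mathcal MC_f$ is spanned by the elements $\underline N_{yw_0}$ with $y$ regular, and these have disjoint supports in the standard basis.

Fix a regular element with reduced word $y=s_1\cdots s_r$. Put
$$x=yw_0,\qquad B=C_{s_1}\cdots C_{s_r}C_f,\qquad d=\ell(x).$$
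For $w\in{}^fW$, let $b_w$ be the coefficient of $N_x$ in $\underline N_wB$.

The element $B$ preserves $\mathcal M^+$, and $N_eB-N_x\in\mathcal M^+$. By (a), we get $b_w-n_w\in\mathbb N[v^{\pm1}]$. Since $n_w$ has nonnegative coefficients, $\deg n_w\le\deg b_w$.

On the other hand, $\underline N_wB$ lies in $\mathcal MC_f$. So $b_w$ is also its coefficient of $\underline N_x$ in the Kazhdan–Lusztig basis. In that basis, the matrix entries of each $C_s$ are integers or $v+v^{-1}$. By the Kazhdan–Lusztig recursion, $C_f$ is an integer combination of products of at most $\ell(w_0)$ elements $C_s$. Hence $\deg b_w\le d$. ∎

### 4.4. Proof of Theorem B

Let $d$ be the bound in Lemma 4.2. By (a), $n_w'(1)\le d\,n_w(1)$. By (4.2) and Lemma 4.1, the average layer index of the occurrences of $L_w$ in $V$ is then at most $d$. This proves the first assertion.

Suppose that $V$ is Noetherian. Each layer has finite-dimensional weight spaces and a nondegenerate contravariant form. Thus $N\mapsto N^\perp$ is an order-reversing involution on its submodules. The layer is therefore Artinian as well as Noetherian, and has finite length.

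By the first assertion, only finitely many $L_w$ occur in $V$. Each has finite multiplicity, so $V$ has finite length. The converse is immediate. ∎

## 5. Invariants of perverse coherent sheaves

### 5.1. A formula for the length

Let $G$ be a simple adjoint group with Lie algebra $\mathfrak a$. Let $O=G/Z$ be a nilpotent orbit, with Levi decomposition $Z=R\ltimes Z^u$. An irreducible representation $E$ of $R$ defines an equivariant bundle $\mathcal E$ on $O$, and
$$H^j(O,\mathcal E)^G=H^j(Z,E)=\operatorname{Hom}_R\bigl(H_j(\operatorname{Lie}Z^u),E\bigr). \tag{5.1}$$
For all but finitely many $E$, these spaces vanish for every $j$.

Let $I=I(O,E)$ be the coherent intersection cohomology complex [AB], shifted so that $I|_O=\mathcal E$ lies in degree zero. It is an equivariant complex on $\overline O$ with bounded coherent cohomology. For each orbit $C\subset\overline O$ of codimension $2c>0$, it satisfies
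$$\mathcal H^j(I)=0\ \text{ along }C\ \text{ for }j\ge c,\qquad \mathcal H^j_C(I)=0\ \text{ for }j\le c. \tag{5.2}$$
Put
$$m(O,E)=\sum_j\dim H^j(\overline O,I(O,E))^G.$$

**Theorem A′.** *The set of pairs $(O,E)$ with $m(O,E)\ne0$ is finite if and only if $G$ is of type $A_1$, $A_2$ or $G_2$.*

To relate this to $V$, write $W=W_f\ltimes X$, and choose $G$ with Weyl group $W_f$ and root lattice $X$. Then $\mathfrak a$ is $\mathfrak g$ or its Langlands dual.

**Proposition 5.1.** *For this choice of $G$, the length of $V$ is $\sum_{(O,E)}m(O,E)$.*

*Proof.* Let $U_\zeta$ be Lusztig's quantum group for $G$ at a root of unity of large prime order, and let $u_\zeta$ be the small quantum group. For $w\in{}^fW$, let $T_w$ be the indecomposable tilting module of highest weight $w\cdot0$. We use two theorems.

* By Soergel [S1, S2], the costandard module $\nabla(0)$ has multiplicity $n_w(1)$ in $T_w$.
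* By Bezrukavnikov [B], the $w$ with $H^\bullet(u_\zeta,T_w)\ne0$ are in bijection with the pairs $(O,E)$. Under this bijection, the total cohomology spaces $H^\bullet(u_\zeta,T_w)$ and $H^\bullet(\overline O,I(O,E))$ are isomorphic $G$-modules.

Since $G$ is reductive, $H^\bullet(u_\zeta,T_w)^G=\operatorname{Ext}^\bullet_{U_\zeta}(\mathbb C,T_w)$. The trivial module is the standard module $\Delta(0)$, so this space has dimension $n_w(1)$. Now sum over $w$ and use (4.2). ∎

### 5.2. Invariants from a boundary orbit

Let $\phi',\phi'':SL_2\to G$ be nontrivial homomorphisms with commuting images. Let $e',e''$ be the corresponding nilpotent elements. Let $\gamma',\gamma''$ be the corresponding cocharacters, which act on $e'$ and $e''$, respectively, with weight $2$.

Denote by $O$ the orbit of $e=e'+e''$ and by $O'$ the orbit of $e'$. The reductive centralizer $R$ of $e$ is the centralizer of the diagonal $SL_2$. Let $H\subset R$ be the centralizer of $SL_2\times SL_2$.

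**Proposition 5.2.** *Assume that*

1. *$\dim O=\dim O'+2$;*
2. *$\overline O$ contains no orbit of codimension $4$;*
3. *the $SL_2\times SL_2$-module $\mathfrak a$ contains $\mathbb C^2\otimes\mathbb C^2$.*

*Then $m(O,E)\ne0$ for infinitely many $E$.*

*Proof.* **Step 1: the slice.** Let $S$ be the intersection of $\overline O$ with the Slodowy slice at $e'$. The map $G\times S\to\overline O$ is smooth, and $S$ has pure dimension two. It contains
$$S_0=e'+\{\text{nilpotent elements of }d\phi''(\mathfrak{sl}_2)\}\cong\mathbb C^2/\pm1,$$
which is therefore an irreducible component. Slices of this form are studied in [FJLS].

Let $Y\to\overline O$ be the normalization. Normalization commutes with smooth base change, so $S_0$ is a connected component of $S\times_{\overline O}Y$. Let $y\in Y$ be its vertex, and put $C=Gy$. The map $G\times S_0\to Y$ is smooth, with open image $Y_0=O\cup C$.

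In particular, $Y_0$ is normal and Gorenstein. The Kirillov–Kostant volume forms trivialize the canonical sheaves of $Y_0$ and of $C$ equivariantly.

Let $\mathcal F_E$ be the direct image of $\mathcal E$ under the open inclusion $O\subset Y$. By flat base change, its restriction to the normal surface $S_0$ is the direct image from $S_0\setminus\{y\}$. Hence $\mathcal F_E$ is maximal Cohen–Macaulay on $Y_0$, with dual $\mathcal F_{E^*}$.

**Step 2: the fiber.** We claim that, if $E^H\ne0$, the fiber $F=\mathcal F_{E^*}|_y$ has a nonzero $G_y$-invariant linear functional.

Identify $\mathbb C^2\setminus\{0\}$ with $SL_2/N$, where $\phi''(N)=\exp(\mathbb Ce'')$. The element $e''$ has weight $2$ for $\gamma=\gamma'\gamma''$. So $\phi''(N)$ lies in $Z^u$ and acts trivially on $E^*$. With $\varepsilon=\phi''(-1)\in H$, we obtain
$$\Gamma(S_0,\mathcal F_{E^*})=\{f\in\mathbb C[\mathbb C^2]\otimes E^*:\ f(-b)=\varepsilon f(b)\}.$$
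Grade this module by polynomial degree. Then $F$ is graded, and $F_0=(E^*)^\varepsilon$.

The centralizer of $e'$ is $R'\ltimes Z'^u$. The connected group $Z'^u$ fixes $y$. An element of $R'$ which fixes $y$ preserves $S_0$, so it normalizes $d\phi''(\mathfrak{sl}_2)$. All automorphisms of $\mathfrak{sl}_2$ are inner, and therefore
$$G_y=\bigl(\phi''(SL_2)\,H\bigr)\ltimes Z'^u.$$
The reductive factor preserves the grading. On $F_0$, the group $\phi''(SL_2)$ acts trivially and $H$ acts through its action on $E^*$.

To treat $Z'^u$, let $G\times\mathbb G_m$ act on $\mathfrak a$ by $(g,t)x=t^2\operatorname{Ad}(g)x$. The elements $(\gamma(t)^{-1},t)$ fix $e$ and commute with $R$. Letting them act trivially on $E^*$ makes $\mathcal F_{E^*}$ equivariant for $G\times\mathbb G_m$.

Now $\kappa(t)=(\gamma'(t)^{-1},t)$ fixes $y$, and for $g\in SL_2$ we have
$$\kappa(t)\,\phi''(g)=\phi''(g)\,\gamma''(t)\,(\gamma(t)^{-1},t).$$
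So $\kappa(t)$ scales $\mathbb C^2$ by $t$ and acts on $F_j$ by $t^{-j}$. It also acts on $\operatorname{Lie}Z'^u$ with strictly negative weights. Hence $\operatorname{Lie}Z'^u$ maps $F$ into $F_{>0}$.

Thus $F_0$ is a quotient $G_y$-module of $F$ on which $Z'^u$ acts trivially. Evaluation at a nonzero vector of $E^H\subset E^\varepsilon$ is the required functional.

**Step 3: local cohomology.** Since $\mathcal F_E$ has depth two along $C$, we have $\mathcal H^j_C(\mathcal F_E)=0$ for $j<2$. Grothendieck duality on $Y_0$, with the trivializations of Step 1, gives
$$(\mathcal F_{E^*}|_C)^*\cong\mathcal Ext^2(\mathcal O_C,\mathcal F_E)\subset\mathcal H^2_C(\mathcal F_E).$$
By Step 2, $H^2_C(Y_0,\mathcal F_E)^G\ne0$ whenever $E^H\ne0$.

**Step 4: the class survives.** Let $U\subset\overline O$ be the union of the orbits of codimension at most two, and let $\tilde U$ be its preimage in $Y$. Then $D=\tilde U\setminus O$ is a disjoint union of orbits closed in $\tilde U$, one of which is $C$. There is an exact sequence
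$$H^1(O,\mathcal E)^G\longrightarrow H^2_D(\tilde U,\mathcal F_E)^G\longrightarrow H^2(\tilde U,\mathcal F_E)^G.$$
By (5.1) and Step 3, the last space is nonzero for all but finitely many of the $E$ with $E^H\ne0$.

By (5.2) with $c=1$, the complex $I|_U$ is a sheaf of depth two along $U\setminus O$. It is therefore the direct image of $\mathcal E$, and $H^2(U,I)=H^2(\tilde U,\mathcal F_E)$.

By assumption (2), every orbit in $\overline O\setminus U$ has $c\ge3$. So, by (5.2), the cohomology of $I$ with supports in $\overline O\setminus U$ vanishes in degrees at most three. Consequently,
$$H^2(\overline O,I)=H^2(\tilde U,\mathcal F_E).$$

**Step 5: infinitely many representations.** The module $\mathbb C^2\otimes\mathbb C^2$ has a nonzero vector fixed by the diagonal $SL_2$, and none fixed by $SL_2\times SL_2$. Assumption (3) thus gives $\dim H<\dim R$.

Both groups are reductive, so $R/H$ is affine of positive dimension. Hence $\mathbb C[R/H]=\bigoplus_EE^*\otimes E^H$ is infinite-dimensional, and $E^H\ne0$ for infinitely many $E$. Step 4 completes the proof. ∎

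### 5.3. Proof of Theorem A′: the infinite cases

We choose $\phi'$ and $\phi''$ as follows.

* For $\mathfrak{sl}_n$ and $\mathfrak{so}_n$ with $n\ge5$, write $\mathbb C^n=(\mathbb C^2\otimes\mathbb C^2)\oplus\mathbb C^{n-4}$. The two copies of $SL_2$ act on the two tensor factors.
* For $\mathfrak{sp}_{2n}$ with $n\ge3$, write $\mathbb C^{2n}=(\mathbb C^2)^{\oplus(n-1)}\oplus\mathbb C^2$. Let $\phi'$ act diagonally on the first summand and $\phi''$ on the second.
* In types $F_4,E_6,E_7,E_8$, use the subalgebra $\mathfrak{so}_8$ given by the long roots of $F_4$, or by the subdiagram $D_4$ of $E_n$. We have $\mathfrak{so}_8=\mathfrak{sl}_2^{\oplus4}\oplus(\mathbb C^2)^{\otimes4}$. Let $\phi'$ be diagonal in three factors, and let $\phi''$ be the fourth factor.

Assumption (3) is clear in the classical cases. In the exceptional cases it holds because $(\mathbb C^2)^{\otimes3}$ contains $\mathbb C^2$. Assumptions (1) and (2) are read from the classification of nilpotent orbits [CM]:

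| $\mathfrak a$ | $O$ | $O'$ | $\dim O$ | $\dim O'$ | other orbits in $\overline O$ have dimension at most |
|---|---|---|---|---|---|
| $\mathfrak{sl}_n$ | $[3,1^{n-3}]$ | $[2^2,1^{n-4}]$ | $4n-6$ | $4n-8$ | $2n-2$ |
| $\mathfrak{so}_n$ | $[3,1^{n-3}]$ | $[2^2,1^{n-4}]$ | $2n-4$ | $2n-6$ | $0$ |
| $\mathfrak{sp}_{2n}$ | $[2^n]$ | $[2^{n-1},1^2]$ | $n^2+n$ | $n^2+n-2$ | $n^2+n-6$ |
| $F_4$ | $A_2$ | $A_1+\tilde A_1$ | $30$ | $28$ | $22$ |
| $E_6$ | $A_2$ | $3A_1$ | $42$ | $40$ | $32$ |
| $E_7$ | $A_2$ | $(3A_1)'$ | $66$ | $64$ | $54$ |
| $E_8$ | $A_2$ | $3A_1$ | $114$ | $112$ | $92$ |

Since $\mathfrak{sp}_4=\mathfrak{so}_5$ and $\mathfrak{sl}_4=\mathfrak{so}_6$, this covers every type other than $A_1$, $A_2$ and $G_2$.

### 5.4. Proof of Theorem A′: the finite cases

We show that each orbit contributes finitely many pairs.

For the zero orbit, only the trivial representation contributes. For the regular orbit $R$ is trivial, and for the subregular orbit of $G_2$ it is finite.

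For a nonzero orbit, the conditions (5.2) at the origin give
$$H^j(\overline O,I)=\begin{cases}H^j(\overline O\setminus\{0\},I),&j<\tfrac12\dim O,\\0,&j\ge\tfrac12\dim O.\end{cases} \tag{5.3}$$
For the minimal orbit, finiteness follows from (5.1) and (5.3). Only the eight-dimensional orbit $O$ of $G_2$ remains. Its group $R$ is a long root $SL_2$.

Let $\tilde O$ be the minimal orbit of $\mathfrak{so}_7$. By Levasseur and Smith [LS], the projection $\mathfrak{so}_7\to\mathfrak g_2$ identifies the closure of $\tilde O$ with the normalization of $\overline O$. We obtain a finite map $\pi:\tilde O\to\overline O\setminus\{0\}$, which is an isomorphism over $O$.

The variety $\tilde O$ is a $\mathbb G_m$-bundle over the Grassmannian $\mathrm{Gr}$ of isotropic planes in $\mathbb C^7$. Let $\mathcal S$ be the tautological bundle.

As an $R$-module, $\mathbb C^7$ is the sum of two standard modules and a nondegenerate three-dimensional trivial module. The latter contains no isotropic plane. So $R$ acts on the fiber of $\mathcal S$ by its standard representation. The bundles $\mathcal E$ on $O$ are therefore the $\operatorname{Sym}^a\mathcal S^*$, with $a\ge0$.

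Since $\tilde O$ is smooth, (5.2) gives $I|_{\overline O\setminus\{0\}}=\pi_*\operatorname{Sym}^a\mathcal S^*$. Its cohomology is
$$\bigoplus_{b\in\mathbb Z}H^\bullet\bigl(\mathrm{Gr},\operatorname{Sym}^a\mathcal S^*\otimes\mathcal O(b)\bigr).$$
We apply the Borel–Weil–Bott theorem to
$$(a+b,b,0)+\rho=\bigl(a+b+\tfrac52,\ b+\tfrac32,\ \tfrac12\bigr).$$
Every representation which occurs has a highest weight with last coordinate zero.

On the other hand, $\mathrm{Spin}_7/G_2$ is an affine quadric in the spin representation. Hence the irreducible representations with a $G_2$-invariant have highest weights $(j/2,j/2,j/2)$, with $j\ge0$.

So only the trivial representation can contribute. It requires $|a+b+\tfrac52|\le\tfrac52$ and $|b+\tfrac32|\le\tfrac52$, which bounds $a$. By (5.3), this finishes the proof of Theorem A′. ∎

### 5.5. Proof of Theorem A

Theorem B gives (1)⇔(2). The list $A_1,A_2,G_2$ is stable under Langlands duality, so Proposition 5.1 and Theorem A′ give (2)⇔(3). ∎

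## 6. Examples

**Example 6.1 (types $A_1$ and $A_2$).** The regular and zero orbits each contribute $1$ to the length. Thus $V^k(\mathfrak{sl}_2)$ has length $2$ at admissible levels.

For the minimal orbit of $\mathfrak{sl}_3$, the group $R$ is a one-dimensional torus and $\operatorname{Lie}Z^u$ is the three-dimensional Heisenberg algebra. By (5.1) and (5.3), this orbit contributes $\dim H_0+\dim H_1=3$. So $V^k(\mathfrak{sl}_3)$ has length $5$.

**Example 6.2 (orthogonal algebras).** For $\mathfrak{so}_n$ with $n\ge6$, the classes of Proposition 5.2 can be found in another way. The minimal orbit closure of $\mathfrak{so}_{n+1}$ is a double cover of the closure of $[3,1^{n-3}]$ [BK].

On the Grassmannian of isotropic planes in $\mathbb C^{n+1}$, take the homogeneous bundle of weight $(-1,-1,a,0,\dots,0)$, with $a\ge2$. By the Borel–Weil–Bott theorem, its $H^2$ is the space of harmonic polynomials of degree $a-2$ on $\mathbb C^{n+1}$. For every such $a$, this space contains an $SO_n$-invariant.

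## 7. Prospective

**Problem 7.1.** Determine when $V^k(\mathfrak g)$ is Noetherian at non-admissible levels with $k+h^\vee\in\mathbb Q_{>0}$. The answer must depend on $k$, since $V^k(\mathfrak g)$ is simple at some of these levels [GK].

**Problem 7.2.** Is the Verma module $M(k\Lambda_0)$ Noetherian at admissible levels in types $A_2$ and $G_2$?

**Problem 7.3.** Does every strongly finitely generated vertex algebra satisfy the ascending chain condition on semiprime ideals? For commutative vertex algebras, this is the Ritt–Raudenbush theorem.

## References

[AB] D. Arinkin, R. Bezrukavnikov, *Perverse coherent sheaves*, Mosc. Math. J. 10 (2010).

[B] R. Bezrukavnikov, *Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves*, Invent. Math. 166 (2006).

[BK] R. Brylinski, B. Kostant, *Nilpotent orbits, normality, and Hamiltonian group actions*, J. Amer. Math. Soc. 7 (1994).

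[CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[C] K. Coulembier, *Tensor ideals, Deligne categories and invariant theory*, Selecta Math. 24 (2018).

[CEO] K. Coulembier, P. Etingof, V. Ostrik, *Tensor ideals of abelian type and quantum groups*, preprint (2025).

[FJLS] B. Fu, D. Juteau, P. Levy, E. Sommers, *Generic singularities of nilpotent orbit closures*, Adv. Math. 305 (2017).

[GJ] O. Gabber, A. Joseph, *Towards the Kazhdan–Lusztig conjecture*, Ann. Sci. École Norm. Sup. 14 (1981).

[GK] M. Gorelik, V. Kac, *On simplicity of vacuum modules*, Adv. Math. 211 (2007).

[J] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977).

[KW1] V. Kac, M. Wakimoto, *Modular invariant representations of infinite-dimensional Lie algebras and superalgebras*, Proc. Nat. Acad. Sci. USA 85 (1988).

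[KW2] V. Kac, M. Wakimoto, *On rationality of W-algebras*, Transform. Groups 13 (2008).

[KT1] M. Kashiwara, T. Tanisaki, *Kazhdan–Lusztig conjecture for symmetrizable Kac–Moody Lie algebras III: positive rational case*, Asian J. Math. 2 (1998).

[KT2] M. Kashiwara, T. Tanisaki, *Parabolic Kazhdan–Lusztig polynomials and Schubert varieties*, J. Algebra 249 (2002).

[LS] T. Levasseur, S. P. Smith, *Primitive ideals and nilpotent orbits in type $G_2$*, J. Algebra 114 (1988).

[L1] G. Lusztig, *Singularities, character formulas, and a q-analog of weight multiplicities*, Astérisque 101–102 (1983).

[L2] G. Lusztig, *Nonlocal finiteness of a W-graph*, Represent. Theory 1 (1997).

[R] J. F. Ritt, *Differential Algebra*, Amer. Math. Soc., 1950.

[S1] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).

[S2] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998).
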